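\documentclass[11pt]{article}

\usepackage[letterpaper, margin=1.1in]{geometry}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\poly}{poly}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\Search}{\mathsf{Search}}
\newcommand{\Decide}{\mathsf{Decide}}
\newcommand{\Primes}{\mathsf{Primes}}
\newcommand{\SAT}{\mathsf{SAT}}
\newcommand{\lft}{\mathsf{left}}

\begin{document}

\title{Pseudodeterministic Constructions from Linear Sketches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Oliveira and Santhanam proved that infinitely many primes can be constructed by a zero-error pseudodeterministic algorithm in subexponential time. They derived this from a dichotomy about hitting sets for dense properties decidable in polynomial time. We give a short, self-contained proof of both results. It uses no arithmetization of computations, self-correctable complete problems, hardness amplification, local decoding, or circuit lower bounds.

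The new step is a direct algorithm for $\SAT$. A dense property in $\mathsf{P}$ that has no strings of low time-bounded Kolmogorov complexity lets us invert a linear hash function on vectors of low complexity. We store an exponentially large set of assignments as a sum of products of hash matrices, and treat this one matrix as a queue: a bit is removed from the front by inverting the hash, and appended at the back by a multiplication. Two passes through the queue discard all assignments that violate a given clause.
\end{abstract}

\section{Introduction}

An $n$-bit prime is easy to find by random sampling, but two runs of the sampler will almost surely find different primes. Can a fast randomized algorithm be made to find the \emph{same} prime each time? Gat and Goldwasser \cite{GG11} raised this question, and called such algorithms \emph{pseudodeterministic}. Oliveira and Santhanam \cite{OS17} gave an unconditional positive answer, in subexponential time and for infinitely many $n$. Their argument applies to every property that is dense and decidable in polynomial time.

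That argument is a short case analysis on top of two substantial theorems. One is the pseudorandom generator of Impagliazzo and Wigderson \cite{IW97}, built from a function that is hard in the worst case. The other is the uniform hardness-randomness tradeoff of \cite{IW01,TV07}. The latter needs a $\mathsf{PSPACE}$-complete language that is downward self-reducible and self-correctable, which is extracted from the proof of $\mathsf{IP}=\mathsf{PSPACE}$. It then learns circuits for this language length by length, using hardness amplification and self-correction to repair each circuit before moving to the next.

We show that both theorems can be dispensed with. All that we keep from their proofs is the Nisan--Wigderson generator, applied to a list-decodable code. The rest is replaced by two identities about products of matrices.

\subsection{Main Results}

We give new proofs of the two main theorems of \cite{OS17}.

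\begin{theorem}[{\cite[Theorem 1]{OS17}}]\label{t:primes}
For every $\varepsilon>0$ there is a randomized algorithm with expected running time $O(2^{n^\varepsilon})$ on input $1^n$ that, for infinitely many $n$, outputs one fixed $n$-bit prime with probability $1$.
\end{theorem}

A property $Q\subseteq\bits^*$ is \emph{$n^{-c}$-dense} if it contains at least an $n^{-c}$ fraction of $\bits^n$ for all large $n$. It is \emph{dense} if this holds for some constant $c$.

\begin{theorem}[{\cite[Theorem 2]{OS17}}]\label{t:generic}
Let $c>0$, and let $\mathcal{Q}$ be the class of $n^{-c}$-dense properties in $\mathsf{DTIME}(n^c)$. One or both of the following statements hold.
\begin{enumerate}
\item For every $\varepsilon>0$, a deterministic algorithm computes sets $H_n\subseteq\bits^n$ in time $O(2^{n^\varepsilon})$ such that each $Q\in\mathcal{Q}$ intersects $H_n$ for infinitely many $n$.
\item A zero-error pseudodeterministic algorithm computes sets $H'_n\subseteq\bits^n$ in polynomial time such that each $Q\in\mathcal{Q}$ intersects $H'_n$ for all large $n$.
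\end{enumerate}
\end{theorem}

Apart from textbook facts such as the Cook--Levin theorem, the proof of Theorem~\ref{t:generic} given here assumes nothing. To deduce Theorem~\ref{t:primes} we also need the density of the primes and a polynomial-time primality test \cite{AKS04}.

Our proof consults the property at just two lengths for each size of formula. As a by-product, the algorithm for primes can be written down explicitly, and its successful lengths are polynomially spaced.

\begin{theorem}\label{t:explicit}
For every $\varepsilon>0$ there are a constant $C$ and an explicit randomized algorithm, with expected running time $O(2^{n^\varepsilon})$ on input $1^n$, for which the following holds. For every large $n$ there is a length $n'\in[n,n^C]$ such that, on input $1^{n'}$, the algorithm outputs one fixed $n'$-bit prime with probability $1$.
\end{theorem}

Theorem 3 of \cite{OS17} is the bounded-error version of this statement, and Section 3.4 of that paper describes an obstacle to removing the error. We do not revisit the results of \cite{OS17} on average-case derandomization.

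\subsection{Related Work}

The closest earlier argument, besides \cite{OS17} itself, is due to Allender, Buhrman, Kouck\'y, van Melkebeek and Ronneburger \cite{ABK06}. They showed that $\mathsf{PSPACE}$ can be decided in zero-error polynomial time with an oracle for the strings of high space-bounded Kolmogorov complexity. Their method yields our Theorem~\ref{t:collapse} below, even with $\mathsf{PSPACE}$ in place of $\mathsf{NP}$, but it rests on the same hardness-randomness machinery as \cite{OS17}. So the statement of Theorem~\ref{t:collapse} is known, and our contribution is its proof.

Later work has kept this machinery or extended it; see \cite{LOS21} and, for a recent use, \cite{GHL26}. Chen, Lu, Oliveira, Ren and Santhanam \cite{CLO23} brought the running time for primes down to a polynomial, by iterating the tradeoff of Chen and Tell \cite{CT21} with the Shaltiel--Umans generator. Their algorithm has bounded error, so their theorem does not subsume Theorem~\ref{t:primes}.

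Several of our ingredients are borrowed. The hash function in Lemma~\ref{l:hash} is the advice string in the reconstruction for Trevisan's extractor \cite{NW94,Tre01}. Ta-Shma, Umans and Zuckerman \cite{TUZ07} used this advice as a condenser, and Hirahara \cite{Hir18} used the reconstruction to compress strings of low Kolmogorov complexity. The removal of errors in Lemma~\ref{l:decide} follows the easy witness method of Kabanets \cite{Kab01}, as in \cite{OS17}. Korten \cite{Kor22} simulates a computation while keeping its memory compressed by repeated use of one compression scheme. Substituting matrices into a noncommutative polynomial is familiar from identity testing \cite{BW05}. Finally, handling one variable at a time is in the spirit of the sumcheck protocol \cite{LFKN92} and of Meir's version of it for tensor codes \cite{Mei13}. To our knowledge, the algorithm of Lemma~\ref{l:search} has not appeared before.

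\subsection{Techniques}

Call an $n$-bit string \emph{simple} if a program of length $n^\delta$ prints it in time $2^{n^\delta}$. The simple strings can be listed in subexponential time. If they hit every dense property in $\mathsf{P}$ infinitely often, we have the first item of Theorem~\ref{t:generic}. Otherwise some dense $Q\in\mathsf{P}$ avoids them at all large lengths, and we use $Q$ to put $\SAT$ in $\mathsf{ZPP}$. The second item then follows by prefix search.

\medskip
\noindent\textbf{Lemma~\ref{l:hash}} (Inverting a linear hash). The Nisan--Wigderson generator built from a vector $v$ with a short description outputs only simple strings, so it misses $Q$. The usual hybrid argument then recovers $v$ from a few linear functions of $v$. This gives a random $k\times 2k$ matrix $A$, with a short seed, such that $v$ can be computed from $Av$. Here $k$ is polynomial and the decoder writes down all of $v$, so local decoding is never needed.

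\medskip
\noindent\textbf{Lemma~\ref{l:search}} (A queue of matrices). Take independent matrices $A_0,A_1,\dots$ of this kind, and cut each $A_t$ into square halves $A_t^0$ and $A_t^1$. Represent a set $W\subseteq\bits^s$ by its \emph{sketch}
\[
\sum_{x\in W}A_0^{x_1}A_1^{x_2}\cdots A_{s-1}^{x_s}.
\]
Inverting $A_0$ on each column removes the leftmost factor, and splits $W$ according to its first bit. Multiplying on the right by $A_s^0$ or $A_s^1$ puts that bit back at the other end. In this way we can cycle through the variables and discard the assignments that violate a clause. The inversions keep working because each intermediate matrix is determined by the formula and at most $s$ short seeds, and so has a short description. No circuit is ever learned, and no errors accumulate.

\medskip
\noindent\textbf{Lemma~\ref{l:decide}} (Zero error). A long string $v\in Q$ has no short description. By the same hashing lemma, the generator built from $v$ must therefore output good coins for the $\SAT$ algorithm. The only randomness left is in sampling $v$, and every choice of $v$ gives the right answer.

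\section{Preliminaries}

\subsection{Basic Definitions and Notation}

Logarithms are in base $2$, and bits are identified with elements of $\F_2$. We write $\lft_n(w)$ for the first $n$ bits of $w$, and $z|_I$ for the substring of $z$ on the coordinates in $I$. The field $\F_{2^d}$ is identified with $\bits^d$ through a basis. All our fields have polynomial size, so they can be constructed by exhaustive search. For $v\in\F_2^N$, let $g_v(X)=\sum_{j=0}^{N-1}v_jX^j$.

\medskip
\noindent\textbf{Properties and Formulas.} Let $Q_n=Q\cap\bits^n$. The property $\Primes$ consists of the binary expansions of primes, with leading bit $1$. It is in $\mathsf{P}$ \cite{AKS04}, and it is dense by the Prime Number Theorem. A \emph{formula of size $s$} is a CNF formula described by at most $s$ bits. We take its variables to be $x_1,\dots,x_s$, and it has at most $s$ clauses. Algorithms on such formulas also receive $1^s$.

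\medskip
\noindent\textbf{Pseudodeterministic Algorithms.} An algorithm is \emph{zero-error pseudodeterministic} if for each $n$ there is an object $z_n$ such that every run on $1^n$ outputs $z_n$ or $\perp$, the latter with probability at most $1/(2n)$. Such an algorithm exists in polynomial time if and only if some algorithm outputs $z_n$ with probability $1$ in expected polynomial time. (Repeat the first until it succeeds; stop the second at a deadline given by Markov's inequality.)

\medskip
\noindent\textbf{Simple Strings.} Fix a universal machine with polynomial simulation overhead. For $\delta>0$, let $H_n^\delta$ be the set of $n$-bit strings that it prints within $2^{n^\delta}$ steps from a program of at most $n^\delta$ bits. This is a variant of Levin's $\mathsf{Kt}$ complexity \cite{Lev84}. Running all these programs lists $H_n^\delta$ in time $2^{O(n^\delta)}$.

\subsection{Technical Results}

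The first two lemmas are standard, and we prove them for completeness. The first is list decoding of a Reed--Solomon code concatenated with the Hadamard code \cite{Sud97,STV01}, with root finding as in \cite{RR00}.

\begin{lemma}\label{l:code}
Let $N\ge4$ be a power of two and $\ell=12\log N$. There is a linear map from vectors $v\in\F_2^N$ to functions $E_v\colon\bits^\ell\to\bits$, computable in time $\poly(N)$, with the following property. Given the table of any $h\colon\bits^\ell\to\bits$, one can compute in deterministic time $\poly(N)$ a list of at most $2N^3$ vectors that includes every $v$ with $\Pr_a[h(a)=E_v(a)]\ge 1/2+1/N$.
\end{lemma}

\begin{proof}
Let $q=N^6$. For $t,u\in\F_q$ put $E_v(t,u)=\langle g_v(t),u\rangle$, the inner product modulo $2$. Given $h$, let
\[
\widehat h(t,b)=\mathbb{E}_u\,(-1)^{h(t,u)+\langle b,u\rangle},\qquad P=\{(t,b)\in\F_q^2:\widehat h(t,b)\ge1/N\}.
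\]
Parseval's identity gives $|P|\le qN^2$. By solving a linear system, find a nonzero $R\in\F_q[X,Y]$ that vanishes on $P$, with $\deg_XR<q/(2N)$ and $\deg_YR\le2N^3$. It exists because there are more than $qN^2$ unknowns.

If $v$ has the stated agreement, then $\widehat h(t,g_v(t))$ averages at least $2/N$ over $t$, so $(t,g_v(t))\in P$ for at least $q/N$ values of $t$. The degree of $R(X,g_v(X))$ is less than $q/(2N)+2N^4\le q/N$. Hence $R(X,g_v(X))=0$.

We find all such $g_v$ one coefficient at a time. Divide $R$ by the largest possible power of $X$, and call the degree of the resulting $R(0,Y)$ the \emph{weight} of $R$. If $R(X,g)=0$, then $b=g(0)$ is a root of $R(0,Y)$, and $(g-b)/X$ is a root of $R(X,b+XY)$. So we recurse on $R(X,b+XY)$ for each root $b\in\bits$, down to depth $N$. If $b$ has multiplicity $\mu$, then $X^{\mu+1}$ divides the coefficient of $Y^j$ in $R(X,b+XY)$ for every $j>\mu$, but not for $j=\mu$. This polynomial therefore has weight at most $\mu$. Thus the total weight does not grow from one level to the next, and each level has at most $2N^3$ nodes.
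\end{proof}

\begin{lemma}[\cite{NW94}]\label{l:design}
Fix an integer $C\ge1$. Given a power of two $m$ and $1\le\ell\le C\log m$, one can compute in time $\poly(m)$ sets $I_1,\dots,I_m\subseteq[d]$ of size $\ell$, where $d=4^C\ell$, any two of which share at most $\log m$ elements.
\end{lemma}

\begin{proof}
A fixed word in $[4^C]^\ell$ agrees in $\log m$ or more places with at most a $2^\ell4^{-C\log m}\le1/m$ fraction of all words. So we can greedily pick $m$ words, no two of which agree in that many places. Take their graphs in $[\ell]\times[4^C]$.
\end{proof}

The next lemma says that if a generator built from $v$ misses a dense set, then that set helps to recover $v$ from a short linear hash.

\begin{lemma}\label{l:hash}
Fix an integer $\kappa\ge7$. Let $m$ and $N$ be powers of two, with $m$ large and $m^6\le N\le m^\kappa$. The following can be computed in deterministic time $\poly(m)$:
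\begin{itemize}
\item from $v\in\F_2^N$, a set $G(v)\subseteq\bits^m$;
\item from a seed $\sigma$ of $O(\log^2m)$ bits, an $m^6\times N$ matrix $A_\sigma$ over $\F_2$;
\item from $\sigma$, a string $\rho$ of $m^4$ coins and an oracle $T\subseteq\bits^m$, any given value of a map $\Dec^T_{\sigma,\rho}\colon\F_2^{m^6}\to\F_2^N$.
\end{itemize}
For each fixed $v$ and $T$, and uniformly random $\sigma$ and $\rho$, they satisfy:
\begin{enumerate}
\item[(i)] If $v\ne0$, then $\Pr[A_\sigma v=0]\le m^{-7}$.
\item[(ii)] If $|T|\ge2^m/m$ and $T\cap G(v)=\emptyset$, then $\Pr[\Dec^T_{\sigma,\rho}(A_\sigma v)\ne v]\le2m^{-7}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $E$ and $\ell$ from Lemma~\ref{l:code}, and $I_1,\dots,I_m\subseteq[d]$ from Lemma~\ref{l:design} with $C=12\kappa$. Then $d=O(\log m)$ and $2^d\ge N^{12}$. Define
\[
G_v(z)=\big(E_v(z|_{I_1}),\dots,E_v(z|_{I_m})\big),\qquad G(v)=\{G_v(z):z\in\bits^d\}.
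\]
For $i\in[m]$, $z\in\bits^d$ and $y\in\bits^m$, define a predictor $h_{i,z,y}$ as follows. Given $a\in\bits^\ell$, overwrite $z|_{I_i}$ with $a$, let $w$ be the output of $G_v$ on the result, and set
\[
h_{i,z,y}(a)=y_i\oplus T(w_1\cdots w_{i-1}\,y_i\cdots y_m).
\]
For $j<i$, the argument of $E_v$ that defines $w_j$ takes at most $m$ values as $a$ varies. So the whole table of $h_{i,z,y}$ depends on $v$ only through at most $m^2$ bits of $E_v$, at positions determined by $i$ and $z$.

\smallskip
\emph{The hash.} The seed consists of a point $\tau\in\F_{2^d}$ and $7\log m$ pairs $(\alpha,\beta)\in\F_{2^d}^2$. Each pair gives $2m^2$ \emph{sample points} $z=\alpha+\lambda\beta$, with $\lambda$ ranging over a fixed subset of the field; these are pairwise independent \cite{CG89}. The vector $A_\sigma v$ records $g_v(\tau)$ and, for each sample point $z$ and each $i$, the $m^2$ bits just described. These are $O(m^5\log m)$ linear functions of $v$, which we pad with zeros to length $m^6$. A nonzero $g_v$ has fewer than $N$ roots, so it vanishes at $\tau$ with probability at most $N^{-11}$. This proves (i).

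\smallskip
\emph{The decoder.} Use $\rho$ to choose an independent $y$ for each sample point $z$. For each of these pairs and each $i$, compute the table of $h_{i,z,y}$ from the recorded bits and apply Lemma~\ref{l:code}. This gives at most $N^4$ candidates in all. Output the first candidate $v'$ for which $g_{v'}(\tau)$ is the recorded value, or $0$ if there is none.

\smallskip
\emph{Proof of (ii).} Let $p_i=\Pr[w_1\cdots w_i\,y_{i+1}\cdots y_m\in T]$, where $w=G_v(z)$ and $z,y$ are uniform. Since $p_0\ge1/m$ and $p_m=0$, we can fix $i$ with $p_{i-1}-p_i\ge1/m^2$. For uniform $z,y,a$, the predictor returns $w_i=E_v(a)$ when exactly one of the events $y_i=w_i$ and $w_1\cdots w_{i-1}y_i\cdots y_m\in T$ occurs. They have probabilities $1/2$ and $p_{i-1}$, and both occur with probability $p_i/2$. Hence
\[
\Pr_{z,y,a}[h_{i,z,y}(a)=E_v(a)]=1/2+p_{i-1}-p_i\ge1/2+1/m^2.
\]
By averaging, at least a $1/m^2$ fraction of the pairs $(z,y)$ are \emph{good}, meaning that $h_{i,z,y}$ agrees with $E_v$ on at least a $1/2+1/(2m^2)$ fraction of inputs. A good pair puts $v$ among the candidates.

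For each $(\alpha,\beta)$, the number of good pairs sampled has mean at least $2$ and variance at most its mean. By Chebyshev's inequality it is zero with probability at most $1/2$. So $v$ fails to be a candidate with probability at most $2^{-7\log m}=m^{-7}$. The candidates do not depend on $\tau$, so a wrong one passes the final test with probability at most $N^4\cdot N^{-11}\le m^{-7}$.
\end{proof}

\section{Pseudodeterministic Constructions}

\subsection{Conditional Algorithms for Satisfiability}

In this subsection we fix an integer $c\ge1$, an $n^{-c}$-dense property $Q\in\mathsf{P}$, and a number $\delta\le1/2$ such that $1/\delta$ is a positive integer. We say that $Q$ \emph{avoids length $n$} if $Q\cap H_n^\delta=\emptyset$.

\begin{lemma}\label{l:search}
There is a randomized polynomial-time algorithm $\Search$ with the following property. Let $s$ be a large power of two, and suppose that $Q$ avoids length $s^{2/\delta}$. Then, given a satisfiable formula $\varphi$ of size $s$, $\Search$ outputs a satisfying assignment with probability at least $1/2$.
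\end{lemma}

\begin{proof}
Let $n=s^{2/\delta}$, $m=n^c$ and $k=m^6$. The set $T=\{w\in\bits^m:\lft_n(w)\in Q\}$ is decidable in polynomial time, and $|T|\ge2^m/m$. We use Lemma~\ref{l:hash} with $N=2k$ and $\kappa=7$. Draw independent seeds $\sigma_t$ for $0\le t<s^2+s$, and write $A_{\sigma_t}=(A_t^0\mid A_t^1)$, where both blocks are $k\times k$.

\smallskip
\emph{Sketches.} For $W\subseteq\bits^r$ with $0\le r\le s$, define the $k\times k$ matrix
\[
S_t(W)=\sum_{x\in W}A_t^{x_1}A_{t+1}^{x_2}\cdots A_{t+r-1}^{x_r},
\]
where an empty product is the identity. Sketches add over disjoint unions. For a bit $b$, put $W_b=\{u:bu\in W\}$ and $Wb=\{ub:u\in W\}$. Directly from the definition,
\begin{align}
S_t(W)&=A_{\sigma_t}\begin{pmatrix}S_{t+1}(W_0)\\ S_{t+1}(W_1)\end{pmatrix} &&(r\ge1),\label{e:pop}\\
S_t(Wb)&=S_t(W)\,A_{t+r}^b &&(r<s).\label{e:push}
\end{align}
To \emph{pop} $S_t(W)$ is to apply $\Dec^T_{\sigma_t,\rho}$ to each of its columns, with fresh coins $\rho$. If the decoder succeeds, then by \eqref{e:pop} we obtain $S_{t+1}(W_0)$ and $S_{t+1}(W_1)$.

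\smallskip
\emph{The algorithm.} We describe it as if every pop succeeds. Let $W\subseteq\bits^s$ and $B\subseteq\bits$. From $S_t(W)$, one pop and \eqref{e:push} give
\[
S_{t+1}\Big(\bigcup_{b\in B}W_b\,b\Big)=\sum_{b\in B}S_{t+1}(W_b)\,A_{t+s}^b.
\]
This step keeps the strings whose first bit is in $B$, and moves that bit to the end. After $s$ such steps, with sets $B_1,\dots,B_s$, all bits are back in place. We have then turned $S_t(W)$ into $S_{t+s}(W\cap F)$, where $F=B_1\times\dots\times B_s$. Call this a \emph{pass}. The algorithm runs as follows.
\begin{enumerate}
\item Start with $W=\bits^s$ and $t=0$. The sketch is $(A_0^0+A_0^1)\cdots(A_{s-1}^0+A_{s-1}^1)$.
\item Process the clauses in turn. The assignments that falsify a clause form a product set $F$. Starting from $S_t(W)$, compute $S_{t+s}(W\cap F)$ by one pass and $S_{t+s}(W)$ by another. Their difference is $S_{t+s}(W\setminus F)$. Continue with $W\setminus F$ and $t+s$.
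\item Now $W$ is the set of satisfying assignments. Repeat $s$ times: pop $S_t(W)$, let $b=0$ if $S_{t+1}(W_0)\ne0$ and $b=1$ otherwise, output $b$, and continue with $W_b$ and $t+1$.
\end{enumerate}
Only the matrices are stored, never the sets, so the running time is $\poly(s)$.

\smallskip
\emph{Correctness.} Consider the \emph{ideal run}, which performs the same steps on the sets themselves, and tests $W_0\ne\emptyset$ in Step 3. It depends only on $\varphi$, takes time $2^{O(s)}$, makes at most $3s^2$ pops, and outputs the first satisfying assignment. The algorithm follows the ideal run unless the decoder fails on the true sketch of a set popped in that run, or a nonempty set tested in that run has sketch zero. We bound the probabilities of these events.

Fix a pop $(t,W)$ of the ideal run, and let $v\in\F_2^{2k}$ be a column of the stacked matrix in \eqref{e:pop}. This vector depends only on the seeds $\sigma_{t+1},\dots,\sigma_{t+r-1}$, and not on $\sigma_t$. Fix these seeds arbitrarily. For each $w\in G(v)$, the string $\lft_n(w)$ is printed by a program that contains $s$, $\varphi$, the number of the pop, these seeds, the number of the column, and the position of $w$ in $G(v)$. The program finds $W$ by carrying out the ideal run, and sums the products that define $v$. It has length $O(s\log^2s)$ and runs in time $2^{O(s)}$. Since $n^\delta=s^2$, we get $\lft_n(w)\in H_n^\delta$, and so $w\notin T$. Thus $T\cap G(v)=\emptyset$. By Lemma~\ref{l:hash}(ii), the decoder fails on this column with probability at most $2m^{-7}$. The sum over all pops and columns is at most $3s^2\cdot k\cdot2m^{-7}=6s^2/m$.

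Next, every fixed nonempty $W\subseteq\bits^r$ has $\Pr[S_t(W)=0]\le rm^{-7}$, by induction on $r$. For $r=0$ the sketch is the identity. For $r\ge1$ some $W_b$ is nonempty, so the stacked matrix in \eqref{e:pop} has a nonzero column except with probability $(r-1)m^{-7}$. That matrix is independent of $\sigma_t$, so Lemma~\ref{l:hash}(i) completes the induction. The $s$ tests in Step 3 therefore contribute at most $s^2m^{-7}$.

The total is at most $7s^2/m$, which is below $1/2$ because $m\ge s^4$.
\end{proof}

A second use of Lemma~\ref{l:hash} replaces the coins of $\Search$ by an arbitrary long element of $Q$.

\begin{lemma}\label{l:decide}
There are an integer $D\ge1$ and a deterministic polynomial-time algorithm $\Decide$ with the following property. Let $s$ be a large power of two, and suppose that $Q$ avoids the lengths $s^{2/\delta}$ and $s^D$. Then for every formula $\varphi$ of size $s$ and every $v\in Q_{s^D}$, $\Decide(\varphi,v)$ accepts if and only if $\varphi$ is satisfiable.
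\end{lemma}

\begin{proof}
Choose an integer $e\ge1$ such that $\Search$ uses at most $m=s^e$ coins. Let $\kappa=7/\delta$, $D=e\kappa$ and $N=m^\kappa=s^D$. Let $T\subseteq\bits^m$ be the set of coin sequences on which $\Search$ outputs a satisfying assignment of $\varphi$. Given $\varphi$, membership in $T$ is decidable in polynomial time. The algorithm $\Decide(\varphi,v)$ accepts if $T\cap G(v)\ne\emptyset$, with $G$ as in Lemma~\ref{l:hash}. It never accepts an unsatisfiable formula.

Suppose it rejects a satisfiable one. Then $T\cap G(v)=\emptyset$, while $|T|\ge2^m/2$ by Lemma~\ref{l:search}. By Lemma~\ref{l:hash}(ii), $v=\Dec^T_{\sigma,\rho}(A_\sigma v)$ for some $\sigma$ and $\rho$. So $v$ is printed in time $\poly(m)$ by a program that contains $s$, $\varphi$, $\sigma$, $\rho$ and $A_\sigma v$. This program has length $O(m^6)$, which is less than $m^7=N^\delta$. Hence $v\in Q\cap H_N^\delta$, a contradiction.
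\end{proof}

\begin{theorem}\label{t:collapse}
If $Q$ avoids all large lengths, then $\mathsf{NP}=\mathsf{ZPP}$.
\end{theorem}

\begin{proof}
Given a formula $\varphi$, let $s$ be the least power of two that bounds its size and exceeds a suitable constant. Sample strings $v$ of length $s^D$ until one lies in $Q$, which takes at most $s^{cD}$ trials in expectation. Return $\Decide(\varphi,v)$. By Lemma~\ref{l:decide} the answer is always correct, so $\SAT\in\mathsf{ZPP}$.
\end{proof}

\subsection{Unconditional Constructions for Infinitely Many Lengths}

\begin{proof}[Proof of Theorem~\ref{t:generic}]
Suppose first that for every $\delta\in\{1/2,1/3,\dots\}$, every $Q\in\mathcal{Q}$ intersects $H_n^\delta$ for infinitely many $n$. Given $\varepsilon$, take such a $\delta<\varepsilon$ and let $H_n=H_n^\delta$. This set is listed in time $2^{O(n^\delta)}=O(2^{n^\varepsilon})$, so the first item holds.

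Otherwise Theorem~\ref{t:collapse} applies to some $\delta$ and some $Q\in\mathcal{Q}$, and $\mathsf{NP}=\mathsf{ZPP}$. Let $M_1,M_2,\dots$ be a standard enumeration of deterministic machines. For each $i\le n$, put into $H'_n$ the lexicographically first $n$-bit string that $M_i$ accepts within $n^{\lceil c\rceil+1}$ steps, if there is one. Whether $M_i$ accepts such a string with a given prefix is an $\mathsf{NP}$ question. So prefix search outputs $H'_n$ with probability $1$ in expected polynomial time, which gives a zero-error pseudodeterministic polynomial-time algorithm. For any $Q'\in\mathcal{Q}$ and all large $n$, the set $Q'_n$ is nonempty and is decided within the time limit by some $M_i$ with $i\le n$. Thus $H'_n$ contains the first element of $Q'_n$, and the second item holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:primes}]
Choose $c$ so that $\Primes\in\mathcal{Q}$. If the first item of Theorem~\ref{t:generic} holds, compute $H_n$ in time $O(2^{n^{\varepsilon/2}})$. If not, repeat the algorithm of the second item until it returns $H'_n$. In both cases the set obtained depends only on $n$, and for infinitely many $n$ it contains an $n$-bit prime. Output the least such prime in the set, and halt without output if there is none.
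\end{proof}

\subsection{An Explicit Construction}

The algorithm above depends on which item of Theorem~\ref{t:generic} holds. Since Lemma~\ref{l:decide} mentions only two lengths, we can instead try both strategies on each input.

\begin{proof}[Proof of Theorem~\ref{t:explicit}]
Choose $\delta<\varepsilon$ from $\{1/2,1/3,\dots\}$, and take $D$ and $\Decide$ from Lemma~\ref{l:decide} with $Q=\Primes$. By the Cook--Levin theorem, whether some $n$-bit prime has a given prefix is expressed by an efficiently computable formula of size $s=s(n)$. We take $s$ to be a power of two with $n\le s\le\poly(n)$.

On input $1^n$, output the least $n$-bit prime in $H_n^\delta$ if there is one. Otherwise sample strings of length $s^D$ until a prime $v$ is found, and output the result of a prefix search for the least $n$-bit prime, with $\Decide(\cdot,v)$ answering the queries. The expected running time is $O(2^{n^\varepsilon})$ for all $n$.

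Let $n$ be large. If $\Primes$ fails to avoid one of the lengths $n$, $s^{2/\delta}$ and $s^D$, then at that length the algorithm outputs a prime deterministically. If it avoids all three, then by Lemma~\ref{l:decide} the algorithm outputs the least $n$-bit prime on input $1^n$, whichever $v$ is sampled. All three lengths lie in $[n,n^C]$ for a constant $C$.
\end{proof}

\section{Further Directions}

\begin{enumerate}
\item Can sketches replace the tradeoff of \cite{CT21} in the polynomial-time construction of \cite{CLO23}? One would need shorter seeds, and a way to sketch the computation of the hitting set itself.

\item Is there a zero-error pseudodeterministic construction of infinitely many primes in polynomial time?

\item Lemma~\ref{l:search} needs a hash that shrinks its input only by a factor of two. Is there a proof of that case of Lemma~\ref{l:hash} that uses neither designs nor list decoding?
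\end{enumerate}

\end{document}
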